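# Moduli of (1,7)-polarized abelian surfaces via curves of genus two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Manolache and Schreyer that the moduli space $X(1,7)$ of $(1,7)$-polarized abelian surfaces with canonical level structure is birational to the Fano threefold $V_{22}$ of polar hexagons of the Klein quartic, and is rational over $\mathbb Q$. The proof uses one reflection of a lattice of rank four, the bicanonical map of a curve of genus two, and three identities between monomials. It also yields explicit rational coordinates on $X(1,7)$.

0\. Introduction
1\. Review
2\. Reflection
3\. Curves
4\. Moments
5\. Moduli
A. Appendix
References

## 0. Introduction

A polar hexagon of the Klein quartic $f=v_1^3v_2+v_2^3v_3+v_3^3v_1$ is a set of six lines $l_i=0$ with $f=\sum l_i^4$. Manolache and Schreyer proved that $X(1,7)$ is birational to the variety $VSP(f,6)$ of these hexagons, and that it has a birational map to $\mathbb P^3$ defined over $\mathbb Q$ ([MS], Theorems 4.9 and 4.10). Their argument passes through the syzygies of the surface in $\mathbb P^6$, a family of twisted cubics, three models of $V_{22}$, and a projection from a special point.

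Gross and Popescu found a shorter route to the first statement ([GP], Proposition 5.4 and Corollary 5.6). They showed that the six odd 2-torsion points of a general surface form a polar hexagon. They recover the surface from Pfaffian cubics attached to these points, and they take the structure of $VSP(f,6)$ from [MS]. Another treatment, by Melliez and Ranestad [MR], uses invariant septics and quotes [MS] for the injectivity of the hexagon map.

The map studied here is that of Gross and Popescu. The difference lies in the proofs, which need no equations or syzygies of the surface, no very ampleness, no character tables and no machine computation.

Section 1 fixes the classical background. In section 2 we obtain the hexagon from a lattice reflection. The identity proved there is a form of Riemann's quartic theta relation, and the reflection is the one in its classical proof (see [Mum]).

In section 3 we recover the surface from its hexagon. Squaring the coordinates of the six points puts them on a conic. The double cover of this conic branched at the six points is a curve of genus two, and the surface is a cyclic cover of its Jacobian. The correspondence between odd 2-torsion points and Weierstrass points is classical, and is used in this context in [BM].

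In section 4 we show that an open part of $VSP(f,6)$ embeds as an open subset of the hypersurface
$$m_0m_1m_3+m_2(m_3-m_1^2)=1,$$
which is visibly rational. The method, extension of a moment matrix, is known from tensor decomposition [BCMT]. Section 5 draws the conclusions.

Two remarks on the scope are in order.

1. The birational statements use no result about Fano threefolds. The Appendix shows that $VSP(f,6)$ is a smooth $V_{22}$. Only there do we quote Mukai's theorem, and only for a *general* quartic.
2. The free resolutions and cubic equations of the surfaces, which [MS] obtain along the way, are neither used nor reproved.

**Notation.** Varieties are complex unless another field is named. We put $\mathbf e(t)=\exp(2\pi it)$ and $\zeta=\mathbf e(1/7)$. Congruences are modulo $7$ and are taken in $\mathbb Z[\frac12]$. The space of forms of degree $d$ in $x,y,z$ is $S_d$.

## 1. Review

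(1.1) Let $A$ be an abelian surface with a polarization $\lambda$ of type $(1,7)$. A canonical level structure is a symplectic isomorphism $\mathbb Z/7\times\mu_7\to\ker\lambda$. We denote the images of $(1,1)$ and $(0,\zeta)$ by $\sigma$ and $\tau$. The coarse moduli space $X(1,7)$ is an irreducible normal threefold. Like the moduli problem, it is defined over $\mathbb Q$.

With the appropriate sign convention for the symplectic form, every point of $X(1,7)$ is represented by
$$A=\mathbb C^2/\bigl(\mathbb Z^2+\Omega(\mathbb Z\oplus7\mathbb Z)\bigr),\qquad \sigma=\Omega e_2,\qquad \tau=e_2/7,$$
for some $\Omega$ in the Siegel upper half space ([BL], Chapter 8). The polarization is the class of a symmetric line bundle $L$ whose sections have the basis
$$\theta_j(w)=\sum_{n\in\mathbb Z^2,\ n_2\equiv j}\mathbf e\bigl(\tfrac12\,n\cdot\Omega n+n\cdot w\bigr),\qquad j\in\mathbb Z/7 .$$

(1.2) Let $\varphi=(\theta_j):A\dashrightarrow\mathbb P^6$. The series show that $\varphi$ converts the translations by $\sigma$ and $\tau$, and the inversion of $A$, into the projective transformations
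$$\sigma:(x_j)\mapsto(x_{j+1}),\qquad \tau:(x_j)\mapsto(\zeta^jx_j),\qquad \iota:(x_j)\mapsto(x_{-j}).\tag{1.2.1}$$
On the plane $\mathbb P^2=\{x_{-j}=-x_j\}$ we use the coordinates $(x:y:z)=(x_1:x_2:x_4)$. Let $Z(A)$ be the set of points of this plane which are images of 2-torsion points outside the base locus of $|L|$.

(1.3) **Lemma.** *The rules (1.2.1) determine the basis of $H^0(L)$ up to a common factor. The set $Z(A)$ depends only on the point of $X(1,7)$.*

*Proof.* Suppose that $g\in PGL_7$ commutes with $\sigma,\tau,\iota$. Each of $\sigma$ and $\tau$ has seven fixed points, exactly one of which is fixed by $\iota$. These are $(1:\dots:1)$ and $(1:0:\dots:0)$ respectively, so $g$ fixes both. Since $g$ commutes with $\sigma$, it fixes all coordinate points. Hence $g=1$.

As $\deg\lambda$ is odd, any other symmetric bundle in the polarization class is a translate $t_e^*L$ with $e\in A[2]$. Its normalized map is $\varphi\circ t_e$, which gives the same set $Z(A)$. ∎

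(1.4) The 2-torsion points of $A$ are $\frac12(7\Omega a+b)$ with $a,b\in\{0,1\}^2$. By completing the square, the values of the $\theta_j$ at such a point are, up to a common nonzero factor,
$$\vartheta_j[a,b]=\sum_{n\in\mathbb Z^2+a/2,\ n_2\equiv j}\mathbf e\bigl(\tfrac12\,n\cdot\Omega n+\tfrac12\,n\cdot b\bigr).$$
The substitution $n\mapsto-n$ gives $\vartheta_{-j}[a,b]=(-1)^{a\cdot b}\vartheta_j[a,b]$. Thus $Z(A)$ consists of the points given by the nonzero vectors among
$$p[a,b]=(\vartheta_1[a,b],\ \vartheta_2[a,b],\ \vartheta_4[a,b]),$$
where $[a,b]$ runs over the six *odd* pairs, those with $a\cdot b$ odd.

(1.5) Associate to $p\in\mathbb C^3$ the linear form $l_p=p_1v_1+p_2v_2+p_3v_3$. Let $\Lambda:S_4\to\mathbb C$ take the value $1$ on $x^3y$, $y^3z$, $z^3x$ and the value $0$ on all other monomials. Comparing coefficients, we have
$$\sum c_i\,l_{p_i}^4=4f\iff \sum c_i\,g(p_i)=\Lambda(g)\ \text{ for all }g\in S_4 .$$
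The pairing $\Lambda(gh)$ on $S_2$ is the orthogonal sum of three hyperbolic planes, with bases
$$(z^2,\ xz),\qquad (yz,\ y^2),\qquad (x^2,\ xy).\tag{1.5.1}$$
In particular it has rank six. So in any presentation of $f$ with six terms, all $c_i$ are nonzero and the $p_i$ give six distinct points lying on no conic.

The Hilbert scheme $H$ of subschemes of length six in $\mathbb P^2$ is smooth and projective of dimension $12$ [F]. Let $H^\circ$ be the open set of subschemes lying on no conic. Over $H^\circ$, the spaces $I_Z(4)$ of quartics containing $Z$ form a vector bundle of rank $9$. Let
$$Y=\{Z\in H^\circ:\Lambda(I_Z(4))=0\},$$
with its structure as the zero scheme of a section of the dual bundle. It is defined over $\mathbb Q$ and has dimension at least $3$ at every point.

The reduced subschemes $Z\in Y$ form an open subset of $Y$. They are exactly the polar hexagons, and $VSP(f,6)$ is by definition the closure of this subset in $H$.

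(1.6) The form $f$ is invariant under Klein's simple group $G$ of order $168$, which therefore acts on $Y$. The $24$ flexes of the curve $f=0$ form a single orbit. They are the three coordinate points and the points
$$(\zeta^{4k}\alpha:\zeta^{2k}\beta:\zeta^k\gamma),\qquad k\in\mathbb Z/7,$$
where $(\alpha,\beta,\gamma)$ is a cyclic permutation of $(\sin\frac{2\pi}7,\sin\frac{4\pi}7,\sin\frac{8\pi}7)$. This is read off from Klein's generators of $G$; see [E], §1.

The three values of $|\alpha/\beta|$ are distinct, being about $0.80$, $2.25$ and $0.55$. Hence $v_1/v_2$ takes distinct values at the $23$ flexes other than $(0:0:1)$. By transitivity, no three flexes are collinear. Dually:

*The $G$-orbit of the line $z=0$ consists of $24$ lines, no three of which are concurrent.*

## 2. Reflection

Give the sign $+$ to the odd pairs $[10,10]$, $[01,11]$, $[11,01]$, and the sign $-$ to $[10,11]$, $[01,01]$, $[11,10]$.

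(2.1) **Proposition.** *There is a holomorphic function $c(\Omega)$, not identically zero, such that*
$$\sum_{[a,b]\ \mathrm{odd}}\pm\,l_{p[a,b]}^4=4\,c(\Omega)\,f .$$
*In particular $Z(A)$ is a polar hexagon whenever $c(\Omega)\ne0$.*

*Proof.* For $\mathbf j=(j_1,\dots,j_4)\in(\mathbb Z/7)^4$ put
$$F(\mathbf j)=\sum_{[a,b]\ \mathrm{odd}}\pm\prod_{i=1}^4\vartheta_{j_i}[a,b].$$
This function is symmetric in the $j_i$ and odd in each of them.

*Step 1: a lattice sum.* Let $M=\mathbb Z^4\cup(\mathbb Z+\frac12)^4$. For $r\in M$ the coordinate sum $\Sigma r$ is an integer, and we put $\chi(r)=(-1)^{\Sigma r}$. Divide $M$ into four classes:

| | $\Sigma r$ even | $\Sigma r$ odd |
|---|---|---|
| $r\in\mathbb Z^4$ | $M_0$ | $M_2$ |
| $r\in(\mathbb Z+\frac12)^4$ | $M_1$ | $M_3$ |

Multiply out the four series, collecting the first coordinates of the four summation vectors in $r$ and the second coordinates in $s$. This gives
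$$\prod_{i=1}^4\vartheta_{j_i}[a,b]=\sum\chi(r)^{b_1}\chi(s)^{b_2}E(r,s),$$
where the sum is over $r\in(\mathbb Z+\frac{a_1}2)^4$ and $s\in(\mathbb Z+\frac{a_2}2)^4$ with $s\equiv\mathbf j$, and
$$E(r,s)=\mathbf e\bigl(\tfrac12(\Omega_{11}\,r\cdot r+2\Omega_{12}\,r\cdot s+\Omega_{22}\,s\cdot s)\bigr).$$
For $a=10,\ 01,\ 11$, the two signed terms with that value of $a$ contribute the coefficients
$$\chi(r)(1-\chi(s)),\qquad \chi(s)(\chi(r)-1),\qquad \chi(s)-\chi(r)$$
respectively. Therefore
$$F(\mathbf j)=2\sum_{r,s\in M,\ s\equiv\mathbf j}\epsilon(r,s)E(r,s),\tag{2.1.1}$$
where $\epsilon=1$ on $M_1\times M_2$, $M_2\times M_3$ and $M_3\times M_1$, $\epsilon=-1$ on the three reversed products, and $\epsilon=0$ elsewhere.

*Step 2: the reflection.* The orthogonal reflection
$$\rho(r)=r-\tfrac12(\Sigma r)(1,1,1,1)$$
changes the sign of $\Sigma r$. It preserves $M_0$ and $M_1$, and it exchanges $M_2$ and $M_3$. Applied to both $r$ and $s$, it thus preserves $E$ and changes the sign of $\epsilon$. It also acts modulo $7$, so (2.1.1) gives
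$$F(\rho\,\mathbf j)=-F(\mathbf j).$$
Hence $F(\mathbf j)=0$ if $\Sigma\mathbf j\equiv0$. By oddness, $F(\mathbf j)=0$ as soon as some signed sum $\pm j_1\pm j_2\pm j_3\pm j_4$ is $\equiv0$.

Recall that $x,y,z$ have the indices $1,2,4$, which are permuted cyclically by doubling. Up to this permutation the quartic monomials are $x^4$, $x^2y^2$, $x^3z$, $x^2yz$ and $x^3y$. On the first four orbits $F$ vanishes, because
$$1+1-1-1\ \equiv\ 1-1+2-2\ \equiv\ 1+1+1+4\ \equiv\ 1+1+2-4\ \equiv\ 0 .$$
For the last orbit we have $\rho(1,1,1,2)\equiv(2,2,2,-4)$ and $\rho(2,2,2,4)\equiv(4,4,4,-1)$. Hence
$$F(1,1,1,2)=F(2,2,2,4)=F(4,4,4,1)=:c(\Omega).$$
By (1.5) this is the asserted identity.

*Step 3: nonvanishing.* Take $\mathbf j=(1,1,1,2)$ and consider the terms of (2.1.1) with $r\cdot r=1$, $r\cdot s=\frac52$ and $s\cdot s=7$. The vector $s-\mathbf j$ lies in $7M$ and has length at most $2\sqrt7<7$. Nonzero vectors of $M$ have length at least $1$, so $s=\mathbf j\in M_2$. The only unit vector $r\in M$ with $r\cdot\mathbf j=\frac52$ is $(\frac12,\frac12,\frac12,\frac12)\in M_1$. So the corresponding Fourier coefficient of $c$ equals $2$. ∎

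## 3. Curves

(3.1) Put $B=A/\langle\tau\rangle$. In the coordinates $(w_1,7w_2)$, the function $\theta_0$ is Riemann's theta function for $B$, with period matrix $D\Omega D$, where $D=\mathrm{diag}(1,7)$. Its divisor $C\subset B$ defines a principal polarization whose pullback to $A$ is $\lambda$. For general $\Omega$ the curve $C$ is smooth of genus two, and then $(B,C)$ is its polarized Jacobian ([BL], Chapter 11).

Let $\psi:H_1(B,\mathbb Z)\to\mu_7$ be the character with kernel $H_1(A,\mathbb Z)$ and $\psi(e_2/7)=\zeta$. Let $\eta$ be the associated flat line bundle on $B$. Then $\theta_j$ is a section of $\mathcal O_B(C)\otimes\eta^j$. If $C$ is smooth, adjunction shows that it restricts to a section of $K_C\otimes\eta^j$, a bundle of degree two.

Let $X^\circ\subset X(1,7)$ be the set where $C$ is smooth and $Z(A)$ consists of six points on no conic. It is nonempty by (2.1). On $X^\circ$ the six forms $l_{p[a,b]}^4$ are linearly independent, so $c(\Omega)\neq0$ and $Z(A)\in Y$.

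(3.2) **Proposition.** *A point of $X^\circ$ is determined by its hexagon $Z=Z(A)$.*

*Proof. Step 1: the curve.* The six odd 2-torsion points remain distinct in $B$, and they lie on $C$ because $\theta_0$ vanishes there. Consider
$$q_j=-\theta_j\theta_{-j}\in H^0(C,K_C^2),\qquad j=1,2,4 .$$
At the odd point belonging to $(x:y:z)\in Z$ these sections take the values $(x^2:y^2:z^2)$. Since $Z$ lies on no conic, they are linearly independent. So they form a basis and define the bicanonical map
$$\pi=(q_1:q_2:q_4):C\longrightarrow\Gamma,$$
a double cover of a smooth conic.

The inversion of $B$ preserves $C$ and the $q_j$, so it induces the covering involution. The six odd points are therefore the six ramification points. Consequently $Z$ determines the branch points $(x^2:y^2:z^2)$, the conic $\Gamma$ through them, and the cover $\pi$.

*Step 2: a trace and a norm.* Identify $K_C^2$ with $\pi^*\mathcal O_\Gamma(1)$ by means of the $q_j$. Since $1+1+1+4\equiv0$, the products
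$$t_+=\theta_1^3\theta_4,\qquad t_-=\theta_{-1}^3\theta_{-4}$$
are nonzero sections of $K_C^4=\pi^*\mathcal O_\Gamma(2)$. The involution exchanges them. Hence
$$t_++t_-=\pi^*g,\qquad t_+t_-=q_1^3q_4,$$
for some $g\in H^0(\mathcal O_\Gamma(2))$. At the six branch points we have
$$g(x^2,y^2,z^2)=2x^3z .$$
These values determine $g$, since $\mathcal O_\Gamma(2)$ has degree $4$. So $Z$ determines the unordered pair $\{t_+,t_-\}$, as the roots of a quadratic equation.

*Step 3: the surface.* Suppose that a second point of $X^\circ$, with data marked by primes, has the same hexagon. Identify $C$ and $C'$ over $\Gamma$. After composing with the involution if necessary, we have $t_+=t'_+$. Let $D_j$ be the divisor of $\theta_j$ on $C$. Then
$$3(D_1-D'_1)=D'_4-D_4 .$$
The coefficients on the right lie between $-2$ and $2$, so $D_1=D'_1$. Thus $\eta$ and $\eta'$ agree on $C$.

A flat unitary line bundle on a compact curve determines its character. So the isomorphism of polarized Jacobians $B\cong B'$ carries $\psi$ to $\psi'$. It therefore lifts to an isomorphism $(A,\lambda,\tau)\cong(A',\lambda',\tau')$.

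*Step 4: the level structure.* Under this isomorphism $\sigma$ and $\sigma'$ have the same Weil pairing with $\tau$. So $\sigma'=\sigma+2k\tau$ for some $k\in\mathbb Z/7$. The basis $\zeta^{kj^2}\theta_j$ satisfies (1.2.1) for $(\sigma',\tau)$. By (1.3),
$$Z=Z(A')=\mathrm{diag}(\zeta^k,\zeta^{4k},\zeta^{2k})\,Z .$$
If $k\ne0$, this transformation has order seven and only three fixed points, so it cannot preserve a set of six points. Hence $k=0$. ∎

## 4. Moments

Let $Y_0\subset Y$ be the open subscheme of those $Z$ which miss the line $z=0$. Let $T\subset\mathbb A^4$ be the hypersurface
$$m_0m_1m_3+m_2(m_3-m_1^2)=1 .$$
The left side is a linear form in $(m_0,m_2)$, so its two partial derivatives in these variables have no common zero on $T$. Thus $T$ is smooth. The equation has degree one in $m_0$, with coprime coefficients. Thus $T$ is irreducible, and projection to $(m_1,m_2,m_3)$ is birational over $\mathbb Q$.

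(4.1) **Proposition.** *There is an open immersion $Y_0\to T$ defined over $\mathbb Q$.*

*Proof.* Let $R$ be a $\mathbb Q$-algebra and $Z\in Y_0(R)$. Set $z=1$. Then $\mathcal O_Z$ is a quotient of $R[x,y]$ with basis $1,x,y,y^2,x^2,xy$. By the definition of $Y$, the form $\Lambda$ descends to a linear form $\mathcal O_Z\to R$. We define the moments
$$m_k=\Lambda(x^{5-k}y^k),\qquad 0\le k\le5 .$$
The products $\Lambda(gh)$ of a cubic monomial $g$ with a basis element $h$ are as follows.

| | $1$ | $x$ | $y$ | $y^2$ | $x^2$ | $xy$ |
|---|---|---|---|---|---|---|
| $x^3$ | $0$ | $0$ | $1$ | $m_2$ | $m_0$ | $m_1$ |
| $x^2y$ | $0$ | $1$ | $0$ | $m_3$ | $m_1$ | $m_2$ |
| $xy^2$ | $0$ | $0$ | $0$ | $m_4$ | $m_2$ | $m_3$ |
| $y^3$ | $1$ | $0$ | $0$ | $m_5$ | $m_3$ | $m_4$ |

By (1.5.1), the dual basis for the pairing $\Lambda(gh)$ is $x,1,y^2,y,xy,x^2$. So the table says that in $\mathcal O_Z$
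$$\begin{aligned}
x^3&=y^2+m_2y+m_0xy+m_1x^2,\\
x^2y&=1+m_3y+m_1xy+m_2x^2,\\
xy^2&=m_4y+m_2xy+m_3x^2,\\
y^3&=x+m_5y+m_3xy+m_4x^2 .
\end{aligned}\tag{4.1.1}$$
These relations determine multiplication by $x$ and $y$ on $\mathcal O_Z$. Hence the moments determine $Z$.

Now apply $\Lambda$ to the three identities
$$x^3\cdot xy^2=x^2y\cdot x^2y,\qquad x^3\cdot y^3=x^2y\cdot xy^2,\qquad x^2y\cdot y^3=xy^2\cdot xy^2,$$
using (4.1.1) for the first factor of each product and the table for the second. We obtain
$$m_4=m_1m_2-m_0m_3,\qquad m_5=m_2^2-m_0m_4,\qquad m_2m_3-m_1m_4=1 .$$
The first two equations eliminate $m_4$ and $m_5$, and the third becomes the equation of $T$. So $(m_0,\dots,m_3)$ defines a morphism $Y_0\to T$ over $\mathbb Q$ which is injective on $R$-points for every $R$.

In particular this morphism is injective on tangent spaces. Since $T$ is a smooth threefold and $Y_0$ has dimension at least $3$ everywhere, $Y_0$ is smooth of dimension $3$. The morphism is then étale and injective, hence an open immersion. ∎

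(4.2) **Corollary.** *$Y$ is a smooth irreducible threefold, and $Y_0$ is dense in it. The closure of $Y$ in $H$ is $VSP(f,6)$.*

*Proof.* Each of the $24$ lines of (1.6) defines an open subset of $Y$, consisting of the subschemes that miss it. These $24$ charts are the translates of $Y_0$ under $G$. A subscheme of length six meets at most $12$ of the lines, so every point of $Y$ lies in at least $12$ charts.

By (2.1), $Y$ is nonempty, so the charts are nonempty. By (4.1) they are smooth and irreducible. Thus $Y$ is smooth, and each component contains at least $12$ charts. There are therefore at most two components, and $G$ permutes them transitively. Since $G$ has no subgroup of index two, $Y$ is irreducible.

Finally, the polar hexagons form a nonempty open subset of $Y$, so they are dense. ∎

## 5. Moduli

(5.1) The description of $Z(A)$ in (1.2) and (1.3) is algebraic. In a family of surfaces with level structure, a symmetric line bundle, its normalized basis and the 2-torsion sections all exist étale locally on the base. Hence $X^\circ$ is Zariski open, and $A\mapsto Z(A)$ defines a morphism
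$$h:X^\circ\longrightarrow Y .$$

The description also involves no choice of a root of unity. Indeed, the rule for $\tau$ in (1.2.1) says that the point of $\ker\lambda$ labelled $(0,\xi)$ acts by $(x_j)\mapsto(\xi^jx_j)$, for every $\xi\in\mu_7$. So $X^\circ$ and the graph of $h$ are stable under $\mathrm{Aut}(\mathbb C)$, and $h$ is defined over $\mathbb Q$.

(5.2) **Theorem** (Manolache–Schreyer)**.** *The moduli space $X(1,7)$ is birational over $\mathbb Q$ to $VSP(f,6)$, which is a smooth prime Fano threefold of genus $12$.*

*Proof.* By (3.2) and (4.2), $h$ is an injective morphism between irreducible threefolds in characteristic zero. It is therefore birational, and $Y$ is dense and open in $VSP(f,6)$. The description of $VSP(f,6)$ as a Fano threefold is (A.2) below. ∎

(5.3) **Theorem** (Manolache–Schreyer)**.** *$X(1,7)$ admits a birational map to $\mathbb P^3$ defined over $\mathbb Q$.*

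*Proof.* Compose $h$ with the open immersion (4.1) and the projection of $T$ to $(m_1,m_2,m_3)$. ∎

(5.4) **Corollary.** *The function field of $X(1,7)$ over $\mathbb Q$ is $\mathbb Q(m_1,m_2,m_3)$, where*
$$m_k=\frac1{c(\Omega)}\sum_{[a,b]\ \mathrm{odd}}\pm\,\frac{\vartheta_1[a,b]^{5-k}\,\vartheta_2[a,b]^k}{\vartheta_4[a,b]},\qquad c(\Omega)=\sum_{[a,b]\ \mathrm{odd}}\pm\,\vartheta_1[a,b]^3\,\vartheta_2[a,b].$$

*Proof.* By (2.1), the form $\Lambda$ on $\mathcal O_{Z(A)}$ is the sum of the evaluations at the six points, with weights $\pm\vartheta_4[a,b]^4/c(\Omega)$. Apply it to $x^{5-k}y^k$, where $x=\vartheta_1/\vartheta_4$ and $y=\vartheta_2/\vartheta_4$. ∎

## A. Appendix

We show that $Y$ is complete and identify it. Let $N\subset S_4^*$ be the open set of linear forms $\Lambda'$ for which the pairing $\Lambda'(gh)$ on $S_2$ is nondegenerate. Let $\mathcal Y\subset N\times H^\circ$ be the subscheme defined by the nine local equations $\Lambda'(I_Z(4))=0$. Its fibre over $\Lambda$ is $Y$.

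(A.1) **Lemma.** *$\mathcal Y$ is closed in $N\times H$. In particular $Y=VSP(f,6)$.*

*Proof.* Let $(\Lambda',Z)\in N\times H$ be the limit of a sequence $(\Lambda_n,Z_n)$ in $\mathcal Y$. After passing to a subsequence, the spaces $I_{Z_n}(d)$ converge, for $d=3,4$, to subspaces $J_d\subset I_Z(d)$ of dimensions $4$ and $9$. They satisfy $S_1J_3\subset J_4$ and $\Lambda'(J_4)=0$.

Suppose that $Z$ lies on a line $l=0$. Then $J_3=lW$ for a four-dimensional subspace $W\subset S_2$, and $W$ is orthogonal to the three-dimensional subspace $lS_1$. This is impossible for a nondegenerate pairing on a space of dimension six.

So the Hilbert function of $Z$ takes the value $3$ in degree one. It increases strictly until it reaches $6$, so it equals $6$ in degree four. Hence $I_Z(4)=J_4$ is annihilated by $\Lambda'$. A conic containing $Z$ would now lie in the radical of the pairing. Thus $Z\in H^\circ$ and $(\Lambda',Z)\in\mathcal Y$. ∎

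We now use **Mukai's theorem** ([Muk]; see also [S], Theorem 1.1): *the variety of polar hexagons of a general plane quartic is a smooth prime Fano threefold of genus $12$.* In particular it has $b_2=1$ and $(-K)^3=22$.

(A.2) **Proposition.** *$VSP(f,6)$ is a smooth prime Fano threefold of genus $12$.*

*Proof.* By (A.1), the morphism $\mathcal Y\to N$ is projective. Its fibre $Y$ is smooth, connected and of the expected dimension, by (4.2). Since $\mathcal Y$ is cut out by nine local equations, the morphism is smooth along $Y$. So it is smooth with connected fibres over a neighbourhood of $\Lambda$.

The general fibre is an irreducible threefold containing the variety of polar hexagons of a general quartic, so it equals that variety. By deformation invariance, $b_2(Y)=1$ and $(-K_Y)^3=22$. As $Y$ is projective, it follows that $-K_Y$ is ample. Then $\mathrm{Pic}\,Y\cong\mathbb Z$, and $-K_Y$ is a generator because $22$ is cube-free. ∎
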